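\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\M}{\overline{M}}
\newcommand{\stackM}{\overline{\mathcal{M}}}
\newcommand{\Ylc}{\overline{Y}_{\mathrm{lc}}}
\newcommand{\tor}[1]{\overline{\BB/#1}^{\,\mathrm{tor}}}

\title[KSBA moduli of marked del Pezzo surfaces of degree two]{A fine, smooth, and toroidal KSBA moduli of marked del Pezzo surfaces of degree two}
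\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hacking, Keel, and Tevelev proposed to compactify the moduli space of marked del Pezzo surfaces using stable pairs $(S,cD)$, where $D$ is the sum of the lines and $c$ is as small as possible. The resulting space is known for cubic surfaces. We determine it in degree two. For $\frac1{28}<c\le\frac1{21}$, we list all the stable limits, with their $56$ lines, and prove that they form a fine and smooth projective moduli space. We then identify this space with the toroidal compactification of Kond\=o's ball quotient for plane quartics with level two structure.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Pl\"ucker that a smooth plane quartic has $28$ bitangents. On the double plane branched along the quartic, which is a del Pezzo surface $S$ of degree two, they split into $56$ lines. A labeling of these lines compatible with their incidences is called a marking, and the marked surfaces form a six-dimensional moduli space $Y$ with an action of the Weyl group $W(E_7)$. Kond\=o realized $Y$ as an open subset of a ball quotient \cite{Kon00,Kon11}. Hacking--Keel--Tevelev showed that its log canonical compactification $\Ylc$ is smooth and coincides with Sekiguchi's cross-ratio variety \cite{HKT09}.

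The sum $D$ of the lines on a del Pezzo surface leads to a compactification of another kind, by stable pairs $(S,cD)$ in the sense of Koll\'ar, Shepherd-Barron, and Alexeev (KSBA). For $c=1$ and degree at least three, it is described in \cite{HKT09}. In \cite[Remark~1.3~(4)]{HKT09}, the authors single out the smallest weights for which $K_S+cD$ is ample, and they predict that in degree at most three these weights give the log canonical compactification. For cubic surfaces, Gallardo--Kerr--Schaffler \cite{GKS21} proved that the normalization of this KSBA space is Naruki's compactification \cite{Nar82}, and that it is the toroidal compactification of a ball quotient. Fang--Schaffler--Wu \cite{FSW25} then showed that the KSBA space itself is fine and smooth, and Schock \cite{Sch23} treated the larger weights.

In degree two, we have $D\sim-28K_S$, so the weights in question lie just above $\frac1{28}$. Below $\frac1{28}$ the pairs are log Fano, and their K-moduli were studied by Zhao \cite{Zha23}. There are also KSBA compactifications in which the boundary is the quartic rather than the lines \cite{Has99,Hac04}; see \cite{Art09,AL26} for the relation between compactifications of the moduli of quartics and the ball quotient. To our knowledge, the KSBA compactification defined by the $56$ lines has not been described for any weight. We denote it by $\M_c$, and our main result is the following.

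\begin{theorem}[= Theorems~\ref{thm:list}, \ref{thm:fine}, \ref{thm:smooth}, and \ref{thm:tor}]\label{thm:main}
Let $c\in\left(\frac1{28},\frac1{21}\right]$ be rational.
\begin{enumerate}[label=$\mathrm{(\arabic*)}$]
\item The pairs parametrized by $\M_c$ are those of Section~\ref{sec:types}. The underlying surface is a double plane with at worst $A_1$ and $A_2$ singularities, a union of two planes glued along a conic, or a complete intersection
\[
\{xz=0,\ uv=f_4(x,y,z)\}\subseteq\PP(1,1,1,2,2).
\]
\item None of these pairs has a nontrivial automorphism, so $\M_c$ is a fine moduli space.
\item $\M_c$ is smooth. The pairs of the last kind form $630$ disjoint divisors, each isomorphic to $\PP^2\times\PP^2\times\PP^1$.
\item The period map extends to an isomorphism between $\M_c$ and the toroidal compactification of Kond\=o's ball quotient with level two structure.
\end{enumerate}
\end{theorem}

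Thus this toroidal compactification is smooth and carries a universal family of stable pairs, and no normalization is needed in the comparison. The interval is sharp, as the moduli space changes when $c$ passes $\frac1{21}$. A by-product is that $\Ylc$ is not obtained from the lines for any weight $c$ (Proposition~\ref{prop:wall}).

We find the stable limits using slices at the strictly semistable quartics, a method going back to Shah \cite{Sha80} (see \cite{Art09,OSS16} for the double conic). The surfaces of the last kind are double covers of the degeneration $\PP(1,1,2)\cup\PP(1,1,2)$ of the plane that occurs in \cite{Has99,Hac04}. As in \cite[Section~2]{FSW25}, fineness is proved by showing that automorphisms are projective and then using the labeled lines. For smoothness, the difficulty is that individual lines on the reducible surfaces need not be $\QQ$-Cartier, and some of them move on the limit surface. We show that the smoothing parameter of a double curve vanishes along a smooth divisor of $\M_c$, generically to order one, and we conclude by Hironaka's lemma. Part (4) is obtained by extending the period map, as is done for cubic surfaces in \cite{GKS21}.

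The ground field is $\CC$ throughout.

\section{Fineness of the compactification}

\subsection{Basic definitions}

We refer to \cite[Chapter~8]{Dol12} for del Pezzo surfaces and to \cite{Kol23} for stable pairs. Let $\Lambda=\ZZ^{1,7}$, let $k=-3e_0+e_1+\dots+e_7$, and let
\[
\EE=\{e\in\Lambda\mid e^2=e\cdot k=-1\}
\]
be the set of the $56$ exceptional classes. The stabilizer $W$ of $k$ in $\mathrm{O}(\Lambda)$ is the Weyl group of $E_7$, of order $2903040$. Its central involution $\iota$ sends $e$ to $-k-e$. Two distinct classes have product $0$ or $1$, except that $e\cdot\iota e=2$. At most seven classes are pairwise orthogonal. At most four have pairwise positive products, because for $n$ such classes the Hodge index theorem gives $n(n-2)\le n^2/2$.

\begin{definition}
A \emph{marking} of a weak del Pezzo surface $S$ of degree two is an isometry $\phi\colon\Lambda\to\mathrm{Pic}(S)$ with $\phi(k)=K_S$. We denote by $Y$ the moduli space of marked smooth del Pezzo surfaces of degree two. On such a surface, $D_e$ is the line of class $\phi(e)$, and $D=\sum_{e\in\EE}D_e$. The group $W/\langle\iota\rangle$ acts faithfully on $Y$, and $Y/W$ is the moduli space of smooth plane quartics.
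\end{definition}

\begin{definition}
Let $c\in\left(\frac1{28},1\right]$ be rational. The stable surface pairs with $56$ labeled divisors of weight $c$ and volume $2(28c-1)^2$ form a proper Deligne--Mumford stack with projective coarse space \cite[Chapter~8]{Kol23}. We define $\stackM_c$ as the closure in this stack, with its reduced structure, of the locus of the pairs $(S,cD)$ given by general points of $Y$. Its coarse space is $\M_c$. Isomorphisms of pairs are required to preserve the labels.
\end{definition}

Until Section~\ref{sec:final}, we fix $c\in\left(\frac1{28},\frac1{21}\right]$ and write $\stackM$, $\M$ for $\stackM_c$, $\M_c$. Local arguments are phrased in terms of analytic germs.

\begin{remark}\label{rmk:families}
The families that we construct are flat families of Cohen--Macaulay surfaces over a reduced base, for which twice the relative canonical divisor is Cartier. Each labeled divisor is a flat family of reduced curves with no component in the singular locus of a fiber, and the sum of these divisors is Cartier. Such a family defines a morphism to the stack of stable pairs as soon as its fibers are stable, which is an open condition. If this morphism kills a tangent vector, then the induced family over $\CC[\epsilon]/(\epsilon^2)$ is trivial. The trivialization respects the curves as subschemes, since it does so at their generic points and they have no embedded points.
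\end{remark}

\subsection{Three types of stable pairs}\label{sec:types}

We use coordinates $x,y,z,u,v$ on $\PP(1,1,1,2,2)$. The two non-normal types are named after root subsystems of $E_7$, following the indexing of boundary divisors in \cite{HKT09}.

\begin{definition}[Normal type]
Let $S=\{w^2=f(x,y,z)\}\subseteq\PP(1,1,1,2)$, where the quartic $f$ has at worst ordinary nodes and cusps. The minimal resolution $\widetilde S$ is a weak del Pezzo surface, whose $(-2)$-curves span a root system $R$ with components $A_1$ and $A_2$. Let $\phi$ be a marking of $\widetilde S$. The unique effective divisor of class $\phi(e)$ consists of one $(-1)$-curve and some $(-2)$-curves. The class of this $(-1)$-curve is the only member of the orbit $W(R)\phi(e)$ which is nonnegative on all the $(-2)$-curves \cite[Section~8.2]{Dol12}. Its image $D_e\subseteq S$ is a \emph{line}, that is, it maps isomorphically onto a line of $\PP^2$. We say that $(S,cD)$ is of \emph{normal type}.
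\end{definition}

\begin{definition}[Type $A_7$]
Let $q=xz+y^2$ and $C=\{q=0\}\subseteq\PP^2$. In the space of quartic forms, let $H$ be the $\mathrm{SO}(q)$-invariant complement to the multiples of $q$. Restriction to $C$ identifies $H$ with the space of binary octics. Let $Z_7$ be the quotient by $\mathrm{SO}(q)\cong\mathrm{PGL}_2$ of the set of $(p_1,\dots,p_8)\in C^8$ such that no four of the points coincide. For $\xi\in Z_7$, choose $F\in H$ cutting out $\sum p_i$ on $C$, and consider the surface
\begin{equation}\label{eq:A7}
u+v=q,\qquad uv=\tau F.
\end{equation}
These surfaces form a family over the total space $T_7$ of a line bundle on $Z_7$, with fiber coordinate $\tau$. For $\tau=0$ we obtain the union $S_\xi$ of two planes glued along $C$. Let $\ell_{ij}=0$ be the line cutting out $p_i+p_j$ on $C$. The $56$ curves on $S_\xi$ are
\[
U_{ij}=\{v=\ell_{ij}=0\},\qquad V_{ij}=\{u=\ell_{ij}=0\},\qquad 1\le i<j\le8.
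\]
\end{definition}

\begin{definition}[Type $A_3^2$]
Let $Z_{3,3}=\PP^2\times\PP^2\times\PP^1$, with homogeneous coordinates $(\alpha_1,\dots,\alpha_4)$, $(\beta_1,\dots,\beta_4)$, $(\lambda,\mu)$ subject to $\sum\alpha_i=\sum\beta_j=0$. For $J\subseteq\{1,2,3,4\}$, put
\[
P_J=\prod_{i\in J}(y-\alpha_ix),\qquad Q_J=\prod_{j\in J}(y-\beta_jz).
\]
Write $P$, $Q$ for the products over all four indices, and set $F=P+Q-y^4$. Consider the surface
\begin{equation}\label{eq:A33}
xz=\tau\bigl(u+v-(\lambda+\mu)y^2\bigr),\qquad uv=\lambda\mu F.
\end{equation}
A rescaling of $\alpha$, $\beta$, or $(\lambda,\mu)$ is absorbed by rescaling $\tau$ and, respectively, $x$, $z$, or $(u,v)$. So we again have a family over the total space $T_{3,3}$ of a line bundle on $Z_{3,3}$. For $\xi\in Z_{3,3}$, let $S_\xi$ be the surface with $\tau=0$. It has two irreducible components if $\lambda\mu\ne0$, and four otherwise. The $56$ curves on $S_\xi$ are
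\begin{align*}
U_{ij}&=\{v=0,\ y=\alpha_ix+\beta_jz\}, & V_{ij}&=\{u=0,\ y=\alpha_ix+\beta_jz\},\\
L_J^\lambda&=\{z=0,\ u=\lambda P_J,\ v=\mu P_{J^c}\}, & L_J^\mu&=\{z=0,\ u=\mu P_J,\ v=\lambda P_{J^c}\},\\
N_J^\lambda&=\{x=0,\ u=\lambda Q_J,\ v=\mu Q_{J^c}\}, & N_J^\mu&=\{x=0,\ u=\mu Q_J,\ v=\lambda Q_{J^c}\},
\end{align*}
where $1\le i,j\le4$, $|J|=2$, and $J^c$ is the complement of $J$. Each $U_{ij}$ and $V_{ij}$ has one component in $\{z=0\}$ and one in $\{x=0\}$.
\end{definition}

When treating the last two types together, we write $Z\subseteq T$ for either zero section, $I$ for the set of the $56$ symbols naming the curves, and $D$ for the sum of the curves. Let $Z^\circ\subseteq Z$ be the open subset where the $p_i$ are distinct, respectively where the $\alpha_i$ are distinct, the $\beta_j$ are distinct, and $\lambda\mu(\lambda-\mu)\ne0$. Over $Z^\circ$ the $56$ curves are distinct. The family over $T$ has a finite group of symmetries $G$, which acts faithfully on $I$:
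\begin{enumerate}
\item In type $A_7$, it is generated by the permutations of the $p_i$ and by $u\leftrightarrow v$. Its order is $2\cdot8!=|W|/36$.
\item In type $A_3^2$, it is generated by the permutations of the $\alpha_i$ and of the $\beta_j$, and by the exchanges $(x,\alpha)\leftrightarrow(z,\beta)$, $\lambda\leftrightarrow\mu$, and $u\leftrightarrow v$. Its order is $8\cdot24^2=4608=|W|/630$.
\end{enumerate}
For $\tau\neq0$, the surfaces \eqref{eq:A7} and \eqref{eq:A33} are double planes with $w=u-v$, and $u\leftrightarrow v$ is the covering involution.

\begin{lemma}\label{lem:count}
Let $(S,cD)$ be of normal type, and count the lines $D_e$ with multiplicity.
\begin{enumerate}
\item At most $18$ of them lie over a given line of $\PP^2$, and exactly $8$ lie over a line contained in the branch curve.
\item Exactly $24$ pass through an $A_1$ point, and exactly $36$ through an $A_2$ point. In the latter case, $18$ meet each exceptional curve.
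\item At most $18$ pass through a smooth point.
\end{enumerate}
\end{lemma}

\begin{proof}
An exceptional class has product $0$ or $\pm1$ with every root. Hence a $(-1)$-curve meets each chain of $(-2)$-curves at most once, and a line through $a$ points of type $A_1$ and $b$ points of type $A_2$ has multiplicity $2^a3^b$. A line of $\PP^2$ which is not in the branch curve contains at most two singular points, and at most two lines lie over it. A line in the branch curve contains exactly three nodes, and one line lies over it. This gives (1). Part (2) holds because the nontrivial orbits of $W(A_1)$ in $\EE$ are $12$ pairs, and those of $W(A_2)$ are six triples for each of the two fundamental weights.

For (3), suppose first that the point lies over the branch curve. Then all the lines through it lie over the tangent line, and (1) applies. Otherwise, the distinct lines through it lie over distinct lines of $\PP^2$, so no two of them share a singular point, and there are at most four of them. An irreducible quartic has at most three singular points, which gives the bound $9+3+1+1$. A reducible one has at most one cusp, which gives the bound $6+4+4+4$.
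\end{proof}

\begin{proposition}\label{prop:stable}
The pairs $(S,cD)$ of the three types are stable. The pairs of normal type, and those of type $A_7$ for which no three $p_i$ coincide, remain stable for all weights up to $\frac1{18}$.
\end{proposition}

\begin{proof}
By adjunction $\omega_S\cong\OO_S(-1)$. The divisor $D$ is cut out by a section of the invertible sheaf $\OO_S(28)$. In the first two types this section is a product of $28$ linear forms. In type $A_3^2$ it is the product of the sixteen forms $y-\alpha_ix-\beta_jz$ and the six forms
\[
u+v-\lambda(P_J+Q_J-y^2)-\mu(P_{J^c}+Q_{J^c}-y^2).
\]
So $K_S+cD$ is ample. The surfaces are Cohen--Macaulay and have normal crossings in codimension one. It remains to check that each component, with its double curves added to the boundary, is log canonical. We use two criteria at a smooth point $p$ of a component. Away from the double curves, it is enough that $c\cdot\mathrm{mult}_pD\le1$. At a smooth point of a double curve $\Delta$, it is enough that $c\,(D\cdot\Delta)_p\le1$, by inversion of adjunction.

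\begin{enumerate}[leftmargin=*]
\item \textbf{Normal type.} Smooth points are covered by Lemma~\ref{lem:count}. The pullback of $D$ to $\widetilde S$ contains the curve over an $A_1$ point with coefficient $12$, and each curve over an $A_2$ point with coefficient $18$. The strict transform of $D$ avoids the intersection points of exceptional curves, and its local intersection numbers with these curves are at most $18$. For $A_1$, this last bound holds because lines with the same tangent direction lie over the same line of $\PP^2$. So for $c\le\frac1{18}$ the pair on $\widetilde S$ is log canonical, even after raising the coefficients of the exceptional curves to $1$.

\item \textbf{Type $A_7$.} On each plane, $D$ cuts out $7\sum p_i$ on $C$. The local intersection numbers are thus at most $21$, and at most $14$ if no three points coincide. The line $\ell_{ij}$ passes through $p\notin C$ if and only if the involution of $C$ defined by $p$ sends $p_i$ to $p_j$. For each $i$ there are at most three such $j$, so $\mathrm{mult}_pD\le12$.

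\item \textbf{Type $A_3^2$ with $\lambda\mu\ne0$.} By symmetry, consider the component $\{z=0\}$. It is the surface $uv=\lambda\mu P$ in $\PP(1,1,2,2)$, with $\Delta=\{x=0\}$, and $D$ restricts to the sum of $4\,\mathrm{div}(P)$ and the twelve curves $L_J^\lambda,L_J^\mu$. At points of $\Delta$ with $y\ne0$, we have $(D\cdot\Delta)_p\le12$. The two points with $x=y=0$ have a smooth double cover with coordinates $x,y$, \'etale in codimension one, where the intersection number is $16$.

Now set $x=1$. Where $uv\ne0$, we have $\mathrm{mult}_pD\le12$. Let $y$ be a root of $P$ of multiplicity $n$, so that $n\le3$ because $\alpha\ne0$. If $(u,v)\ne(0,0)$, then $\mathrm{mult}_pD\le4n+2\binom{4-n}2\le12$. If $u=v=0$ and $n=1$, then $\mathrm{mult}_pD=8$. If $u=v=0$ and $n=2$, we have an $A_1$ point. Counting with multiplicity, $24$ smooth branches of $D$ pass through it, at most $8$ of them with any given tangent direction. If $n=3$, we have an $A_2$ point with $36$ smooth branches, $18$ meeting each exceptional curve. We conclude as in (1).

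\item \textbf{Type $A_3^2$ with $\lambda\mu=0$.} By symmetry, let $\mu=0$ and consider $\{z=v=0\}\cong\PP(1,1,2)$. The double curves are $\{x=0\}$ and $\{u=0\}$. They meet transversally at a smooth point outside $D=4\,\mathrm{div}(P)+\sum_J\{u=\lambda P_J\}$. Along $\{x=0\}$ we argue as in (3). On $\{u=0\}$, the divisor $D$ cuts out $7\,\mathrm{div}(P)$, whose multiplicities are at most $21$. Elsewhere $\mathrm{mult}_pD\le12+6$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The stable limits parametrized by \texorpdfstring{$\stackM$}{M}}

We first find the limit surfaces, and then the limits of the lines.

\begin{lemma}\label{lem:arcs}
The general fibers over $T_7$ and $T_{3,3}$ are smooth. Conversely, consider a meromorphic family of smooth del Pezzo surfaces of degree two over a punctured disc. After a finite base change, either it extends with a central fiber of normal type, or it is induced by an arc in $T_7$ or $T_{3,3}$ centered on the zero section.
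\end{lemma}

\begin{proof}
Write the family as $w^2=f_t$. We make finite base changes without further mention. By semistable reduction in geometric invariant theory \cite[Section~2]{Sha80}, we may assume that $f_0$ is polystable. The stable quartics are those with at worst ordinary nodes and cusps, and the remaining polystable ones are equivalent to $(xz+\rho y^2)^2-4\sigma y^4$ with $(\rho,\sigma)\ne(0,0)$; see \cite[Chapter~4, Section~2]{MFK94} and \cite{Art09}. So suppose that $f_0$ has this form. Consider the eight-parameter family
\begin{equation}\label{eq:slice}
(xz+\rho y^2)^2-4\sigma\Bigl(y^4+\sum_{n=2}^4(a_nx^n+b_nz^n)y^{4-n}\Bigr).
\end{equation}

\emph{Step 1: the case $\sigma\ne0$.} We claim that the tangent spaces at $f_0$ to the family \eqref{eq:slice} and to the $\mathrm{GL}_3$-orbit span all quartics. Give $x,y,z$ the weights $1,0,-1$. Weight $0$ is spanned by $f_0$ and the derivatives in $\rho$ and $\sigma$. Weight $1$ is spanned by
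\[
y\partial_zf_0=2xy(xz+\rho y^2)\quad\text{and}\quad x\partial_yf_0=4\rho xy(xz+\rho y^2)-16\sigma xy^3.
\]
Weights $2,3,4$ are spanned by $x\partial_zf_0$ and the derivatives in the $a_n$. Negative weights are symmetric, so the claim holds. By the implicit function theorem, after a change of coordinates $f_t$ is an arc in \eqref{eq:slice} with $a(0)=b(0)=0$.

\emph{Step 2: the case $f_0=q^2$.} The map $(g,F)\mapsto g\cdot(q^2-4F)$ on $\mathrm{GL}_3\times H$ is a submersion at $(1,0)$. So we may write $f_t=q^2-4F_t$ with $F_t\in H$ and $F_0=0$. For $t\neq0$ the octic $F_t$ is semistable, since otherwise $q^2$ would lie in the closure of the $\mathrm{SL}_3$-orbit of a smooth quartic. By semistable reduction for $\mathrm{SO}(q)$, we may assume that $F_t=\tau(t)F_t'$ with $F_0'$ polystable. The invariants of positive degree of $F_t$ tend to zero, so $\tau(0)=0$. If $F_0'$ is stable, we have found an arc in $T_7$.

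Otherwise, we may assume that $F_0'|_C=y^4|_C$. Blow up the space of quartics, near $q^2$, along the smooth locus of squares. The fiber over $q^2$ is the projective space of octics on $C$, and our arc lifts to an arc centered at $[y^4]$. The map from the product of $\mathrm{GL}_3$ and the family \eqref{eq:slice} with $\rho=1$ also lifts to the blow up, and the exceptional divisor pulls back to the reduced divisor $\{\sigma=0\}$. The lift is a submersion at $g=1$, $a=b=\sigma=0$. Indeed, $\mathrm{GL}_3$ is transitive on the center of the blow up, the Lie algebra of $\mathrm{SO}(q)$ sends $y^4$ to the span of $xy^3$ and $zy^3$, and the nine monomials $x^ny^{4-n}$, $z^ny^{4-n}$ restrict to a basis of the octics. So again we may take $f_t$ to be an arc in \eqref{eq:slice} with $a(0)=b(0)=0$.

\emph{Step 3: rescaling.} The double plane of \eqref{eq:slice} is given by \eqref{eq:A33} with $\tau=1$, $\lambda+\mu=\rho$, $\lambda\mu=\sigma$, and with the $a_n$, $b_n$ as the coefficients of $P$, $Q$. If $a=0$ or $b=0$, the quartic is singular at $[1:0:0]$ or $[0:0:1]$. Hence $\alpha(t)=t^{n_1}\alpha'(t)$ and $\beta(t)=t^{n_2}\beta'(t)$, with $n_1,n_2>0$ and $\alpha'(0),\beta'(0)\ne0$. In the coordinates $t^{n_1}x$ and $t^{n_2}z$, we obtain \eqref{eq:A33} with parameters $\alpha',\beta',\lambda,\mu$ and $\tau=t^{n_1+n_2}$. This is an arc in $T_{3,3}$.

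The submersions in Steps 1 and 2 also prove the first assertion.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $B$ be a normal germ with a map $B\to T$ sending its center to $\xi\in Z$. Suppose that over a dense Zariski open subset of $B$ the induced family is smooth and marked. Then the lines extend over $B$ and give a family of stable pairs. The central fiber is $S_\xi$ with its $56$ curves, labeled by some bijection $\EE\to I$. If $\xi\in Z^\circ$, then a marking exists for $B=(T,\xi)$.
\end{lemma}

\begin{proof}
We describe the lines by systems of equations with as many equations as unknowns, and with finitely many solutions over $\xi$. Near these solutions, the solution scheme is then finite and flat over $(T,\xi)$. Over a point with smooth fiber, it will be an open subscheme of the scheme of lines of that fiber, which is reduced. So a system of length $n$ over $\xi$ gives $n$ distinct lines on each nearby smooth fiber.

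In type $A_7$, take a line $\{\ell=0\}\subseteq\PP^2$ and a quadratic form $h$ on it such that
\[
(q-\tau h)h=F\quad\text{on }\{\ell=0\}.
\]
These are five equations in five unknowns. A solution gives the curve $\{\ell=0,\ u=q-\tau h,\ v=\tau h\}$. Over $\xi$, the solution scheme parametrizes the degree two subdivisors of $\sum p_i$. It has length $28$ and gives the curves $U_{ij}$. The involution $u\leftrightarrow v$ gives the $V_{ij}$.

In type $A_3^2$, first take $a,b\in\CC$ and a quadratic form $h(x,z)$ such that
\[
\bigl(xz+\tau(\lambda+\mu)y^2-\lambda\mu\tau^2h\bigr)h=F\quad\text{on }\{y=ax+bz\}.
\]
These are again five equations in five unknowns. A solution gives the curve defined by $y=ax+bz$, $v=\lambda\mu\tau h$, and the first equation in \eqref{eq:A33}. Over $\xi$, the system reduces to $\prod(a-\alpha_i)=\prod(b-\beta_j)=0$. It has length $16$ and gives the $U_{ij}$, and the involution gives the $V_{ij}$.

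Next, take quadratic forms $g,h$ and a linear form $l$ in $x,y$ such that
\[
xl=\lambda(g-y^2)+\mu(h-y^2),\qquad gh=F(x,y,\tau l).
\]
These are eight equations in eight unknowns, and a solution gives the curve $\{z=\tau l,\ u=\lambda g,\ v=\mu h\}$. Over $\xi$, a solution amounts to a factorization of $P$ into two monic quadratics, together with the coefficient $g_0$ of $y^2$ in $g$. This coefficient is invertible and satisfies $(g_0-1)(\lambda g_0-\mu)=0$. If $\lambda\mu\ne0$ at $\xi$, the length is $12$, and we obtain all the $L_J^\lambda$ and $L_J^\mu$. If $\lambda\mu=0$, the length is $6$, we obtain the $L_J^\lambda$, and the involution gives the $L_J^\mu$, which lie on another component. The curves $N_J^\lambda,N_J^\mu$ arise symmetrically from lines $x=\tau l'$.

In both types we have found all the $56$ lines of the nearby smooth fibers. Since $B$ is normal, the sections of these finite schemes defined by the marking extend over $B$. If $\xi\in Z^\circ$, the schemes are \'etale over $(T,\xi)$, which gives the last assertion.

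It remains to see that the sum of the lines is Cartier. In type $A_7$ it is cut out by the product of the $28$ forms $\ell$. In type $A_3^2$, match the six forms $z-\tau l$ with the six forms $x-\tau l'$ in any way. On the surface \eqref{eq:A33} we have
\[
(z-\tau l)(x-\tau l')=\tau\bigl(u+v-(\lambda+\mu)y^2-xl-zl'+\tau ll'\bigr).
\]
The product of the six quadrics in parentheses and the sixteen forms $y-ax-bz$ is a section of $\OO(28)$ which vanishes on no component of $S_\xi$. It cuts out the sum of the lines on the general fiber, hence over all of $B$. We conclude by Proposition~\ref{prop:stable} and Remark~\ref{rmk:families}.
\end{proof}

\begin{definition}
A bijection $\psi\colon\EE\to I$ is \emph{admissible} if it arises in Lemma~\ref{lem:lines} at a point of $Z^\circ$. As $Z^\circ$ is connected, the admissible bijections form a single $W$-orbit which does not depend on the point. The family of the pairs $(S_\xi,cD)$ labeled by an admissible $\psi$ defines a morphism
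\[
j_\psi\colon Z\to\stackM.
\]
Since $G$ acts on the family over $T$, it permutes the admissible bijections, and $j_{g\psi}(g\xi)=j_\psi(\xi)$ for $g\in G$.
\end{definition}

\begin{remark}\label{rmk:BW}
For $S$ of normal type, the analogue of Lemma~\ref{lem:lines} comes from simultaneous resolution. We have $H^2(\widetilde S,\mathcal T_{\widetilde S})=0$ by Serre duality, because $\widetilde S$ is rational and $-K_{\widetilde S}$ is effective. By \cite{BW74}, the Kuranishi space $\mathrm{Def}(S)$ is then smooth, here of dimension six, and it maps submersively onto the product of the versal deformation spaces of the singularities. Moreover, $\mathrm{Def}(\widetilde S)\to\mathrm{Def}(S)$ is the $W(R)$-cover obtained by writing the deformation of each $A_n$ point as
\begin{equation}\label{eq:An}
X_1X_2=\prod_{i=0}^n(X_3-r_i),\qquad \sum r_i=0,
\end{equation}
and the deck transformations act on markings through $W(R)$.

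Write the family over $\mathrm{Def}(\widetilde S)$ as $w^2=f$. The pairs consisting of a line of $\PP^2$ and a square root of $f$ on it form a finite scheme over the base. So, given a marking $\phi$ of $\widetilde S$, the lines extend to flat families, whose sum is cut out by $28$ linear forms. Taking limits on the simultaneous resolution shows that the central fiber is the pair of normal type defined by $\phi$.
\end{remark}

\begin{definition}
Consider one of the germs $\mathrm{Def}(S)$, with $S$ of normal type, or $(T,\xi)$, with $\xi\in Z$. The markings of the smooth fibers form an unramified cover of a Zariski open subset, and this cover extends to a finite normal cover of the germ. A \emph{chart} is a connected component $B$ of such an extension. By Lemma~\ref{lem:lines} and Remark~\ref{rmk:BW}, it comes with a morphism $\kappa\colon B\to\stackM$. We say that the chart is \emph{centered at} the image of the center of $B$.
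\end{definition}

\begin{remark}\label{rmk:charts}
The charts over $\mathrm{Def}(S)$ are copies of $\mathrm{Def}(\widetilde S)$, indexed by the $W(R)$-orbits of markings of $\widetilde S$. For $\xi\in Z^\circ$, the charts over $(T,\xi)$ are copies of $(T,\xi)$, indexed by the admissible bijections. For arbitrary $\xi$, each irreducible component of $\{\tau=0\}\subseteq B$ maps onto $(Z,\xi)$. On such a component, $\kappa$ agrees pointwise with the projection to $Z$ followed by $j_\psi$ for some admissible $\psi$. Indeed, this is true over $Z^\circ$, hence everywhere by continuity.
\end{remark}

\begin{theorem}\label{thm:list}
The points of $\stackM$ are the pairs of normal type and the pairs $j_\psi(\xi)$, with $\xi\in Z_7$ or $\xi\in Z_{3,3}$ and $\psi$ admissible. Every arc in $\stackM$ whose general point lies in $Y$ lifts, after a finite base change, to an arc through the center of a chart.
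\end{theorem}

\begin{proof}
By Lemma~\ref{lem:arcs}, the smooth surfaces along such an arc are induced by an arc in some $\mathrm{Def}(S)$ or $(T,\xi)$. The marking lifts the latter arc to a chart. As $\stackM$ is separated, this proves the second assertion. So the points of $\stackM$ are exactly the central fibers of charts, which are described in Remark~\ref{rmk:charts}.
\end{proof}

\subsection{Proof of fineness}

We prove the next lemma also over the dual numbers, for use in Section~\ref{sec:smooth}.

\begin{lemma}\label{lem:rigid}
Let $A=\CC$ or $A=\CC[\epsilon]/(\epsilon^2)$, and let $\xi,\xi'\in Z(A)$. Let $g\colon S_\xi\to S_{\xi'}$ be an isomorphism over $A$ sending each of the $56$ curves to the curve with the same symbol. Then $\xi=\xi'$ and $g$ is the identity. In particular, each $j_\psi$ is injective on points and on tangent vectors.
\end{lemma}

\begin{proof}
The homogeneous coordinate ring of $S_\xi$ is Cohen--Macaulay. Outside at most two points, $\OO(1)$ is invertible and isomorphic to $\omega^{-1}$. So this ring is the anticanonical ring, and $g$ comes from an isomorphism of graded rings.

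In type $A_7$, the map $g$ covers a projectivity of the plane which preserves the branch divisor $2C$ and sends $\ell_{ij}$ to $\ell_{ij}'$. We have the identity of Cartier divisors
\[
2p_i=(p_i+p_j)+(p_i+p_n)-(p_j+p_n)
\]
for distinct $i,j,n$. It shows that $2p_i$ is sent to $2p_i'$, hence $p_i$ to $p_i'$. So $\xi=\xi'$. If we use the same representatives, the projectivity fixes three disjoint points of $C$ and is the identity. The covering involution exchanges $U_{ij}$ and $V_{ij}$, so $g$ is the identity.

In type $A_3^2$, the linear forms vanishing on $L_J^\lambda$, $N_J^\lambda$, and $U_{ij}$ are the multiples of $z$, $x$, and $y-\alpha_ix-\beta_jz$, respectively. After rescaling $\alpha'$ and $\beta'$, we may thus assume that $g^*x=x$, $g^*z=z$, and $g^*y=y+ax+bz$. Then $\alpha_i'=\alpha_i+a$ and $\beta_j'=\beta_j+b$. Summing over $i$ and $j$ gives $a=b=0$.

Since $g^*v$ vanishes on $U_{ij}$ and $g^*u$ vanishes on $V_{ij}$, we have $g^*u=\gamma u+h$ and $g^*v=\delta v+h'$, where $\gamma,\delta$ are units and $h,h'$ are quadrics in $x,y,z$. The coordinate ring is free over $A[x,y,z]/(xz)$, with a basis consisting of $1$ and the positive powers of $u$ and of $v$. So the relation $g^*(uv)=\lambda'\mu'F$ forces $h=h'=0$. The curves $L_J^\lambda$ and $L_J^\mu$ now give $\lambda'=\gamma\lambda=\delta\lambda$ and $\mu'=\gamma\mu=\delta\mu$. One of $\lambda,\mu$ is a unit, so $\gamma=\delta$. After rescaling $(\lambda',\mu')$, we obtain $\xi=\xi'$ and $g=\mathrm{id}$.

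The last assertion follows from Remark~\ref{rmk:families}.
\end{proof}

\begin{proposition}\label{prop:aut}
Every pair parametrized by $\stackM$ has trivial automorphism group.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:list} and Lemma~\ref{lem:rigid}, only the normal type is left. An automorphism $g$ induces a projectivity of $\PP^2$ preserving the image of every $D_e$. The invariant lines of a nontrivial projectivity all pass through one point, with at most one exception. By Lemma~\ref{lem:count}, such lines account for at most $36+18<56$ of the $D_e$. So the projectivity is trivial, and $g$ is either the identity or the covering involution. The latter preserves only the lines over components of the branch curve, and these account for at most $4\cdot8$ of the $D_e$.
\end{proof}

\begin{theorem}\label{thm:fine}
The morphism $\stackM\to\M$ is an isomorphism. Hence the projective variety $\M$ is a fine moduli space.
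\end{theorem}

\begin{proof}
A Deligne--Mumford stack whose geometric points have trivial stabilizers is an algebraic space, so it equals its coarse space. Proposition~\ref{prop:aut} shows that this applies to $\stackM$.
\end{proof}

\section{Smoothness of the compactification}\label{sec:smooth}

\subsection{Local deformation preliminaries}

\begin{definition}
Let $m\in\M$, and let $p$ be a point at which the corresponding surface has double normal crossings. Near $p$, cut the universal family by a function restricting to a local coordinate on the double curve. The result is a deformation of a node, so it has the form $X_1X_2=\theta$ with $\theta\in\OO_{\M,m}$. The ideal $(\theta)$ is the ideal of the image of the relative singular scheme of this family of curves, and its formation commutes with base change. We call $\theta$ a \emph{smoothing parameter} at $p$.
\end{definition}

For $m=j_\psi(\xi)$, we let $\theta$ be a smoothing parameter at a general point $p$ of the conic $C$ in type $A_7$, and of the curve $\{x=z=0\}$ in type $A_3^2$. The latter curve is intrinsic: it is the union of the double curves through the two non-Gorenstein points $x=y=z=0$.

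\begin{lemma}\label{lem:theta}
For every chart $\kappa\colon B\to\M$ centered at $j_\psi(\xi)$, the function $\kappa^*\theta$ is a unit times $\tau$.
\end{lemma}

\begin{proof}
In type $A_7$ we have $F(p)\ne0$. In type $A_3^2$, the form $u+v-(\lambda+\mu)y^2$ is nonzero at $p$, and the second equation in \eqref{eq:A33} can be solved for $u$ or $v$. In both cases, near $p$ the family is the product of $\{X_1X_2=\tau\}$ with a disc. Any slice transversal to the double curve is a graph over the first factor, so it is isomorphic to $\{X_1X_2=\tau\}$.
\end{proof}

\begin{lemma}\label{lem:immersion}
A chart centered at a pair of normal type is an immersion.
\end{lemma}

\begin{proof}
Let $\zeta$ be a tangent vector to $\mathrm{Def}(\widetilde S)$ killed by $\kappa$. It induces the trivial deformation of $S$, so it maps to zero in $\mathrm{Def}(S)$. By Remark~\ref{rmk:BW}, it is enough to show that $\zeta$ kills the functions $r_i$ in \eqref{eq:An} at each singular point.

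Choose a line $D_e$ through this point. It is a smooth curve on $X_1X_2=X_3^{n+1}$ with $n\le2$, so $X_1$ or $X_2$ is a local parameter on it, say $X_1$. The family of lines labeled by $e$ then meets $\{X_1=0\}$ in a section. By \eqref{eq:An}, we have $X_3=r_i$ along this section for some $i$. Applying the deck transformations in $W(A_n)=\Sym_{n+1}$, we find that each of $r_0,\dots,r_n$ arises in this way from a label in the $W(A_n)$-orbit of $e$. All these labels give the same line on the central fiber. Since the first order deformation defined by $\zeta$ is trivial, they give the same line to first order. Hence $\zeta(r_0)=\dots=\zeta(r_n)$, and these numbers vanish because their sum does.
\end{proof}

\begin{lemma}\label{lem:branches}
The irreducible components of the germ $(\M,m)$ are the images of the charts centered at $m$.
\end{lemma}

\begin{proof}
Every chart $\kappa\colon B\to(\M,m)$ is finite. In the normal type this follows from Lemma~\ref{lem:immersion}. In the other types, $\kappa^{-1}(m)$ lies in $\{\tau=0\}$ by Lemma~\ref{lem:theta}, so it is finite by Remark~\ref{rmk:charts} and Lemma~\ref{lem:rigid}. As $B$ is irreducible of dimension six, its image is a component of $(\M,m)$.

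Conversely, given a component, choose an arc in it through $m$ whose general point lies in $Y$ and in no other component. By Theorem~\ref{thm:list}, the arc lifts to a chart. The image of this chart is the given component.
\end{proof}

\subsection{Proof of smoothness}

\begin{theorem}\label{thm:smooth}
The variety $\M$ is smooth. The pairs of type $A_7$ form $36$ disjoint locally closed copies of $Z_7$. The pairs of type $A_3^2$ form $630$ disjoint divisors isomorphic to $\PP^2\times\PP^2\times\PP^1$.
\end{theorem}

\begin{proof}
Let $m$ be of normal type. By Remark~\ref{rmk:charts} and Lemma~\ref{lem:WR} below, all the charts centered at $m$ have the same image. So $\M$ is smooth at $m$ by Lemmas~\ref{lem:immersion} and \ref{lem:branches}.

Now let $m=j_\psi(\xi)$. By Lemmas~\ref{lem:theta} and \ref{lem:branches} and Remark~\ref{rmk:charts}, the zero set of $\theta$ in $(\M,m)$ is a union of images of germs $(Z,\xi')$ under maps $j_{\psi'}$ with $j_{\psi'}(\xi')=m$. By Lemma~\ref{lem:G} below, all these images coincide. By Lemma~\ref{lem:rigid}, the map $j_\psi$ therefore identifies the smooth germ $(Z,\xi)$ with the reduced zero set of $\theta$.

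Suppose first that $\xi\in Z^\circ$. By Lemma~\ref{lem:G}, the charts centered at $m$ are the germs $(T,g\xi)$ labeled by $g\psi$, for $g\in G$. They have the same image, since $G$ acts on the family over $T$. The chart $(T,\xi)\to\M$ is an immersion, because its restriction to $Z$ is one and $\kappa^*\theta$ is a unit times $\tau$. So this chart is an isomorphism onto $(\M,m)$, and $\theta$ is a reduced equation of $Z$.

For arbitrary $\xi$, we use the argument of Hironaka's lemma \cite[Chapter~III, Lemma~9.12]{Har77}. Let $\widetilde\OO$ be the normalization of the reduced ring $\OO=\OO_{\M,m}$. The ring $\widetilde\OO/\theta\widetilde\OO$ has pure dimension five and no embedded primes. By the previous case, at the nearby points of $j_\psi(Z^\circ)$ the normalization map is an isomorphism and $\theta$ is a reduced equation. So $\widetilde\OO/\theta\widetilde\OO$ is reduced, and it is a finite birational extension of the regular ring $\OO_{Z,\xi}$. Hence it equals $\OO_{Z,\xi}$. It follows that $\OO\to\widetilde\OO/\theta\widetilde\OO$ is surjective, and Nakayama's lemma gives $\OO=\widetilde\OO$. Then $\OO/\theta\OO$ is regular of dimension five, so $\OO$ is regular.

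Finally, by Lemma~\ref{lem:G} the images of $j_\psi$ and $j_{\psi'}$ are equal if $\psi'\in G\psi$, and disjoint otherwise. So there are $|W|/|G|$ of them, which is $36$ and $630$ in the two types.
\end{proof}

\begin{lemma}\label{lem:WR}
Let $S$ be of normal type. Two markings of $\widetilde S$ which define the same lines $D_e$ differ by an element of $W(R)$.
\end{lemma}

\begin{proof}
The markings differ by an isometry $w$ of $\mathrm{Pic}(\widetilde S)$ preserving each $W(R)$-orbit of exceptional classes. These classes generate $\mathrm{Pic}(\widetilde S)$, so $w-1$ takes values in the lattice $\ZZ R$. Hence $w$ preserves $\ZZ R$ and its set of roots $R$. After composing with an element of $W(R)$, we may assume that $w$ permutes the $(-2)$-curves. Then it fixes every $(-1)$-curve, as this is the only member of its orbit which is nonnegative on the $(-2)$-curves.

Suppose that $w$ sends the chain over a singular point to the chain over a different one. Then every line through the first point passes through the second. So at least $24$ of the $D_e$ lie over one line of $\PP^2$, contradicting Lemma~\ref{lem:count}. Nor can $w$ exchange the two curves over an $A_2$ point, since some $(-1)$-curve meets only one of them. Thus $w$ fixes all the $(-1)$-curves and $(-2)$-curves. These generate $\mathrm{Pic}(\widetilde S)$, so $w=1$.
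\end{proof}

\begin{lemma}\label{lem:G}
If $j_\psi(\xi)=j_{\psi'}(\xi')$, then $(\psi',\xi')=(g\psi,g\xi)$ for some $g\in G$.
\end{lemma}

\begin{proof}
Removing $C$, respectively $\{x=z=0\}$, splits $S_\xi$ into two connected halves. We partition $I$ according to which halves a curve meets. The parts are $\{U_{ij}\}$ and $\{V_{ij}\}$ in type $A_7$. In type $A_3^2$ they are
\[
\{U_{ij},V_{ij}\},\qquad\{L_J^\lambda,L_J^\mu\},\qquad\{N_J^\lambda,N_J^\mu\}.
\]
This construction is intrinsic, so $\psi$ and $\psi'$ induce the same unordered partition of $\EE$. Identify $I$ with $\EE$ via $\psi$. Then $G$ becomes a subgroup of $W$, and $u\leftrightarrow v$ becomes $\iota$. It suffices to show that $G$ is the whole stabilizer of the partition. Indeed, then $\psi'=g\psi$ for some $g\in G$, and Lemma~\ref{lem:rigid} gives $\xi'=g\xi$.

In type $A_7$, let $w$ stabilize the partition. After composing with $\iota$, it preserves $\{U_{ij}\}$. The product of two distinct classes $U_{ij},U_{i'j'}$ is $0$ or $1$, and by $\Sym_8$-invariance it depends only on whether the two pairs of indices meet. It is not constant, because $28$ exceptional classes can neither be pairwise orthogonal nor have pairwise positive products. So $w$ induces an automorphism of the line graph of the complete graph on eight vertices, and every such automorphism comes from $\Sym_8$. As $w$ commutes with $\iota$, we get $w\in G$.

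In type $A_3^2$, let $s\in G$ be the exchange $\lambda\leftrightarrow\mu$. It fixes exactly the $32$ classes $U_{ij},V_{ij}$. The fixed space of an element of $W$ is an intersection of mirrors. Only $20$ exceptional classes are orthogonal to a root subsystem $A_2$, and only $16$ to two orthogonal roots. So $s$ is the reflection in a root $r$, and no other reflection fixes these $32$ classes. The stabilizer of the partition therefore centralizes $s$, so it lies in $W(A_1)\times W(D_6)$, of order $46080$. The remaining $24$ classes project to the weights $\pm\frac12r\pm\varepsilon_n$, $1\le n\le6$, where the $\varepsilon_n$ are the standard coordinate vectors for $D_6$. The two parts of size $12$ are preserved by $s$ and $\iota$, so they correspond to a splitting of the six indices into two triples. The group $W(D_6)$ is transitive on the ten such splittings. So the stabilizer has order $4608=|G|$.
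\end{proof}

\section{Comparison with the toroidal compactification}

\subsection{Period map preliminaries}

To a smooth quartic $\{f=0\}$, Kond\=o associates the period of the K3 surface $t^4=f$, which lies in a six-dimensional complex ball $\BB$. We use the following results.

\begin{enumerate}[label=(P\arabic*)]
\item There are arithmetic groups $\Gamma'\subseteq\Gamma$ and a hyperplane arrangement $\mathcal H\subseteq\BB$ such that the period map gives compatible isomorphisms $Y/W\cong(\BB\setminus\mathcal H)/\Gamma$ and $Y\cong(\BB\setminus\mathcal H)/\Gamma'$. The divisor $\mathcal H/\Gamma$ has two irreducible components. See \cite{Kon00} and \cite[Section~5]{Kon11}.
\item The period map to $\BB/\Gamma$ extends holomorphically to the quartics with ordinary nodes and cusps, and $\BB/\Gamma$ has one cusp \cite{Art09}.
\item An arithmetic ball quotient has a unique toroidal compactification, which is projective, has quotient singularities, and has a boundary divisor over each cusp. A period map to the ball quotient, defined on the complement of a normal crossing divisor in a complex manifold, extends to a holomorphic map to this compactification. The reason is that the cone attached to a cusp is a half-line, so the extension criterion of \cite[Chapter~III, Section~7]{AMRT10} always holds. See also \cite{GKS21}.
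\end{enumerate}

The boundary $\M\setminus Y$ does not have normal crossings at the cuspidal quartics, so we need to describe it locally. Let $N\subseteq\M$ be the closure of the locus of singular pairs of normal type. By \eqref{eq:An}, it is a divisor.

\begin{lemma}\label{lem:product}
Every point $m\in\M$ has a neighborhood $U\times\mathbb D^n$, where $\mathbb D$ is a disc and $n\le2$, with the following properties. The locus of non-normal surfaces is the preimage of the coordinate hyperplanes of $\mathbb D^n$, and $N$ is the preimage of a hypersurface $\mathcal A\subseteq U$.
\end{lemma}

\begin{proof}
For $m$ of normal type, take $n=0$. Otherwise, the singular curves of nearby surfaces specialize to double curves of the surface at $m$. So the non-normal locus is the smooth hypersurface $\{\theta=0\}$, unless $m$ is of type $A_3^2$ with $\lambda\mu=0$. In that case, let $\theta'$ be a smoothing parameter at a general point of $\{u=v=0\}$. As in Lemma~\ref{lem:theta}, equation \eqref{eq:A33} shows that $\theta'$ is a unit times $\lambda\mu$, both on the charts and on $Z_{3,3}$. So the non-normal locus is $\{\theta\theta'=0\}$, and $\theta,\theta'$ are part of a coordinate system.

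The stabilizer $W_m$ preserves each of these one or two hypersurfaces. Choose semi-invariant equations for them, and complete these to a coordinate system by a basis of a $W_m$-invariant complement. This gives a decomposition $U\times\mathbb D^n$ on which $W_m$ acts linearly.

A singular pair of normal type is fixed by the reflections in $W(R)$. So each local branch of $N$ is fixed pointwise by some reflection $s\in W_m$. As $s$ acts nontrivially on $\M$, it acts as a linear reflection whose mirror is this branch. The branch is not in the non-normal locus, so $s$ fixes the coordinates of $\mathbb D^n$. Hence its mirror is defined by a linear form on $U$.
\end{proof}

\subsection{Proof of the isomorphism}

\begin{theorem}\label{thm:tor}
The period map extends to isomorphisms
\[
\M\cong\tor{\Gamma'}\qquad\text{and}\qquad\M/W\cong\tor{\Gamma}.
\]
\end{theorem}

\begin{proof}
Take a neighborhood $U\times\mathbb D^n$ as in Lemma~\ref{lem:product}, and let $\widehat U\to U$ be a projective log resolution of $\mathcal A$ which is an isomorphism outside $\mathcal A$. By (P3), the period map extends to $\widehat U\times\mathbb D^n\to\tor{\Gamma}$. Let $E$ be a complete curve in a fiber of $\widehat U\to U$. For general $t\in\mathbb D^n$, the curve $E\times\{t\}$ is contracted by (P2). The degree on $E\times\{t\}$ of the pullback of an ample line bundle does not depend on $t$, so this curve is contracted for all $t$. The fibers of $\widehat U\to U$ are connected, so the map descends to $U\times\mathbb D^n$. We obtain a birational morphism
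\[
\wp\colon\M/W\to\tor{\Gamma}.
\]

By Theorem~\ref{thm:list}, the complement of $Y/W$ in $\M/W$ has three irreducible components. They come from $Z_7$, from $Z_{3,3}$, and from the discriminant of plane quartics, which is irreducible. By (P1) and (P2), the complement of $Y/W$ in $\tor{\Gamma}$ also consists of three divisors. So $\wp$ contracts no divisor. Its target is $\QQ$-factorial, so its exceptional locus has pure codimension one \cite[Corollary~2.63]{KM98}. Hence $\wp$ is an isomorphism.

Finally, $\M$ and $\tor{\Gamma'}$ are the normalizations of the source and the target of $\wp$ in the function field of $Y$. So they are isomorphic as well.
\end{proof}

\subsection{Final remarks}\label{sec:final}

By Theorem~\ref{thm:tor}, the variety $\M$ is the same for all $c\in\left(\frac1{28},\frac1{21}\right]$. We now show that it changes at $\frac1{21}$. Let $\M_c^\nu$ be the normalization of $\M_c$. For $c\ge c'$, the identity of $Y$ extends to a birational morphism $\M_c^\nu\to\M_{c'}^\nu$ by \cite{ABIP23,MZ23}.

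\begin{proposition}\label{prop:wall}
For $c>\frac1{21}$, the morphism $\pi\colon\M_c^\nu\to\M$ has at least $2016$ exceptional divisors centered outside $Y$. Consequently, there is no rational $c\in\left(\frac1{28},1\right]$ for which the identity of $Y$ extends to an isomorphism $\M_c^\nu\cong\Ylc$.
\end{proposition}

\begin{proof}
For the first assertion, we may take $c$ slightly larger than $\frac1{21}$. The pairs of type $A_7$ in which three of the $p_i$ coincide, with no other coincidence, form $36\cdot\binom83=2016$ disjoint irreducible threefolds in $\M$. Let $\Sigma$ be one of them, say with $p_1=p_2=p_3$, and let $m\in\Sigma$. By Proposition~\ref{prop:stable}, the map $\pi$ is an isomorphism over the complement of $\Sigma$ in a neighborhood of $m$. As $\M$ is smooth, the exceptional locus of $\pi$ is a divisor. So it is enough to show that $\pi^{-1}(m)$ is infinite.

Work in the chart $x=1$, with $p_1$ at $y=0$ and no $p_i$ at infinity. The chord through the points $y_i,y_j$ of $C$ has equation $q=(y-y_i)(y-y_j)$. Choose distinct $a_1,a_2,a_3\in\CC$, and consider the arc in $Z_7$ given by $y_i=a_it$ for $i\le3$, the other points being fixed. Locally, the total space is $\{uv=0\}$ in the coordinates $(y,t,u,v)$. Blow up the origin with weights $(1,1,2,2)$. On each plane, fifteen chords have order one and three have order two along the exceptional divisor $E$. So the new log canonical divisor is the pullback of the old one minus $(21c-1)E$. For $c$ close to $\frac1{21}$ it is relatively ample, independently of the $a_i$.

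The divisor $E$ is a union of two copies of $\PP(1,1,2)$. On the copy $\{v=0\}$, the double curves are $\{t=0\}$ and $\{u=0\}$, and the lines restrict to
\[
5\sum_{i}\{y=a_it\}+\sum_{i<j}\{u=(y-a_it)(y-a_jt)\}.
\]
The multiplicities and intersection numbers considered in case (4) of the proof of Proposition~\ref{prop:stable} are here at most $15$, so this component is log canonical. By inversion of adjunction, the strict transforms of the planes are log canonical along $E$, and away from $E$ the bounds of case (2) apply. Thus the new central fiber is the stable limit of weight $c$. On its double curve $\{u=v=0\}\subseteq E$, the lines and the other double curves cut out the points $a_1,a_2,a_3,\infty$. Varying their cross-ratio gives infinitely many limits over $m$, as required.

The boundary divisors of $\Ylc$ are indexed by the root subsystems of $E_7$ of types $A_1$, $A_2$, $A_3^2$, and $A_7$ \cite[Section~1]{HKT09}. There are $63+336+630+36=1065$ of them, forming four $W$-orbits. For $c>\frac1{21}$ we have found more than $1065$ divisors centered outside $Y$. For $c\le\frac1{21}$ there are only three orbits, as we saw in the proof of Theorem~\ref{thm:tor}.
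\end{proof}

\begin{remark}
Our results concern the closure of $Y$ in the moduli stack of stable pairs. We make no claim on whether other irreducible components of that stack meet this closure.
\end{remark}

\end{document}
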